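\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\w{\omega}
\def\wstd{\omega_{\mathrm{std}}}
\def\eps{\epsilon}

\begin{document}

\title{Ball packings in the complement of a spherical Lagrangian via tame cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Borman, Li and Wu that, in a
rational or ruled symplectic $4$-manifold, the ball packings of a given size that
avoid a Lagrangian $S^2$ or $\RP^2$ form a connected space. One chain of inequalities
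shows that no taming class is lost along a generic path of almost complex structures,
even if the path is held fixed outside a given open set. Together with the convexity
of the taming condition, this replaces relative inflation in families.
\end{abstract}

\section{Introduction}

In \cite{Mc98} McDuff showed that two symplectic ball packings of the same size in a
rational or ruled $4$-manifold are isotopic. Borman, Li and Wu
\cite[Theorem 1.1]{BLW14} extended this to the complement of a spherical Lagrangian,
and deduced unknottedness results for Lagrangian spheres and projective planes. Our
purpose is to give a simpler proof of their theorem:

\begin{thm}\label{t:main}
Suppose that $L$ is a Lagrangian $S^2$ or $\RP^2$ in a closed rational or ruled
symplectic $4$-manifold $(M,\w)$. Then any two symplectic ball packings of
$M\setminus L$ of the same size are joined by a path of such packings.
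\end{thm}

\noindent
Here $M$ need not be minimal, the base of the ruling may have any genus, and neither
$[\w]$ nor the sizes of the balls need be rational.

The proof in \cite{BLW14} uses a symplectic cut to exchange $L$ for a symplectic
sphere $Z$ of square $-2$ or $-4$, and we keep this step. The difficulty is that an
almost complex structure for which $Z$ is holomorphic is never generic. In
\cite{BLW14} it is overcome by quoting a relative ``deformation implies isotopy''
theorem, whose final form is due to McDuff and Opshtein \cite[Theorem 1.2.12]{MO15}.
That theorem rests on an analysis of one-parameter families of nodal curves and on
inflation along singular configurations. For these particular spheres \cite{MO15} also
constructs families of embedded curves, in Theorem 1.2.7 and Proposition 1.2.9. We
know of no other route to Theorem~\ref{t:main} in the literature.

We work instead with the \emph{tame cone} $\cT(J)\subset H^2(X;\R)$ of an almost
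complex structure $J$ on a closed manifold $X$. It consists of the classes of closed
$2$-forms $\Omega$ with $\Omega(\xi,J\xi)>0$ for all $\xi\neq0$, and it is an open
convex cone. Our $4$-manifolds will be connected and will satisfy McDuff's condition
of non-simple type \cite{Mc98}, in its cohomological form:
\begin{equation}\label{e:star}
b_2^+=1,\ \text{ and either $b_1=0$ or the cup product on $H^1(\,\cdot\,;\R)$ is non-zero.}
\tag{$*$}
\end{equation}

\begin{thm}\label{t:cone}
Let $(X,\Omega)$ be a closed symplectic $4$-manifold satisfying \eqref{e:star}, and
let $J_0,J_1$ be $\Omega$-compatible almost complex structures that agree outside a
non-empty open set $V$. Then they are joined by a smooth path $J_t$ of
$\Omega$-compatible structures, constant outside $V$, such that
$$\cT(J_0)\subset\cT(J_t)\qquad\text{for all } 0\le t<1 .$$
\end{thm}

\noindent
Nothing is assumed about the curves that avoid $V$, so the sphere $Z$ needs no
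special treatment. We apply Theorem~\ref{t:cone} on a blow-up, to structures adapted
to the two packings. By compactness of $[0,1]$ it gives a finite sequence of
cohomologous forms in which neighbors tame a common $J_t$. We blow these forms down,
join them by straight segments, and apply Moser's argument.

Thus we only inflate along an embedded curve of positive square, for one $J$ at a
time. No curve is followed in a family, smoothed, or made orthogonal to $Z$. The path
of packings is obtained directly, so there is no symplectomorphism that must afterwards
be joined to the identity. It is also unnecessary to recognize the cut manifold as
rational or ruled. The one deep input is Taubes' existence theorem for holomorphic
curves, which \cite{Mc98} already requires. We use no result of \cite{BLW14} or
\cite{MO15}, and McDuff's connectedness theorem is reproved along the way.

Section~\ref{s:cones} lists the facts about holomorphic curves that we quote and
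proves Theorem~\ref{t:cone}. Section~\ref{s:packings} deduces Theorem~\ref{t:main}.
Each section begins with the sources of its ideas.

\section{Tame cones along a generic path}\label{s:cones}

Inflation with $J$ held fixed was introduced by McDuff \cite[Lemma 3.1]{Mc01}; see
also Bu\c{s}e \cite{Bu11}, and Chakravarthy--Payette--Pinsonnault \cite{CPP24}, who
completed the proof for tame $J$. Lemma~\ref{l:inflation} is a case of this result.
Our proof uses the same Thom form and logarithmic cutoff, but takes a $J$-invariant
normal bundle in place of the symplectic one, which shortens the estimate. The idea of
counting point constraints to exclude a fixed non-generic curve as a component goes
back to Biran \cite[Lemma 2.2.B]{Bi99}. The closest precedent for
Section~\ref{s:proofcone} is the work of Dorfmeister--Li
\cite[Lemma 2.9 of the arXiv version]{DL10} on the relative symplectic cone, where
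$A$ and $A-K$ are assumed positive on the fixed curve. We use this positivity on all
components at once, which removes their case analysis.

Throughout, we identify a curve with its Poincar\'e dual class. For $\delta>0$ we fix
a smooth non-increasing function $\chi=\chi_\delta:[0,\infty)\to[0,1]$ with
\begin{equation}\label{e:cutoff}
\chi=1\text{ near }0,\qquad \chi(r)=0\text{ for }r\ge\delta,\qquad r|\chi'(r)|\le\delta .
\end{equation}
For instance, compose $\delta\log(r/\delta)$ with a function that decreases from $1$
to $0$ on $[-2,0]$ with slope at least $-1$.

\subsection{Holomorphic curves}\label{s:facts}

Let $(X,\Omega)$ be a closed symplectic $4$-manifold with canonical class $K$. In this
subsection all almost complex structures are $\Omega$-compatible. A \emph{$J$-curve}
$C$ is the image of a somewhere injective $J$-holomorphic map from a closed connected
Riemann surface. If that surface has genus $g$, put
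$$\ell(C)=g-1-K\cdot C ,$$
which is half the Fredholm index. We quote four standard facts.

\begin{enumerate}[(F1)]
\item \emph{Intersections and adjunction} \cite[Appendix E]{MS12}. Distinct
$J$-curves satisfy $C\cdot C'\ge0$. Every $J$-curve satisfies
$2g-2\le C^2+K\cdot C$, that is, $2\ell(C)\le(C-K)\cdot C$, with equality if and only
if it is embedded.

\item \emph{Exceptional spheres} (\cite[Section 3]{Mc90} and Gromov compactness). For
every $J$, the class of an embedded symplectic sphere of square $-1$ is a non-empty
sum of classes of $J$-curves.

\item \emph{Transversality} (\cite[Section 2.1]{We18}; see also
\cite[Chapter 3]{MS12}). Let $J_0$ and $J_1$ agree outside an open set $V$, and let
$J_t$ be generic among the paths from $J_0$ to $J_1$ that are constant outside $V$.
Consider the pairs $(t,C)$, where $0<t<1$ and $C$ is a $J_t$-curve of a given genus
and class that meets $V$ and carries $m\geq 0$ distinct marked points. They form a
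manifold of dimension $2\ell(C)+2m+1$, with a smooth evaluation map to $X^m$. (Nothing
is asserted at $t=0,1$, so $J_0$ and $J_1$ need not be regular.)

\item \emph{Existence} \cite[Proposition 2.1]{Ta11}. Assume \eqref{e:star}, and let
$e$ be an integral class with $e^2>0$ and $e\cdot[\Omega]>0$. Let $A=ne$ for a
sufficiently large integer $n$, and put $d=\frac12(A-K)\cdot A$. Then for every $J$
and any $d$ points of $X$ there are finitely many distinct $J$-curves $C_i$, whose
union contains the points, and integers $m_i\ge1$ with $A=\sum m_iC_i$.
\end{enumerate}

\noindent
Fact (F4) comes from Taubes' theorem \cite{Ta96} and the wall crossing formula. The
non-vanishing of the relevant invariant under \eqref{e:star} is
\cite[Lemma 2.2]{Mc98}.

\subsection{Inflation along one curve}

\begin{lem}\label{l:inflation}
If $C$ is an embedded $J$-curve with $C^2>0$, then $a+sC\in\cT(J)$ for all
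$a\in\cT(J)$ and $s\ge0$.
\end{lem}

\begin{proof}
Choose a $J$-invariant complement $N$ to $TC$ in $TX|_C$, and a Hermitian metric on
$N$ with fiber radius $r$. Identify a neighborhood of $C$ with a closed disc bundle in
$N$, by a diffeomorphism whose derivative along $C$ is the identity of $TC\oplus N$.
Since $N$ has positive degree, it has a unitary connection whose angular form
$\alpha$, normalized to have integral $1$ on the fiber circles, satisfies
$d\alpha=-\kappa_h$, where $\kappa_h$ is the pull-back of a positive area form on $C$.
The form $\kappa_v=r\,dr\wedge\alpha$ extends smoothly over $C$. It is positive on the
fibers, and its kernel is the horizontal distribution.

Split tangent vectors into horizontal and vertical parts, $\xi=\xi_h+\xi_v$. Let $I$
be the almost complex structure that acts on these parts as $J$ acts on $TC$ and on
$N$, and use the metric $(\kappa_h+\kappa_v)(\cdot,I\cdot)$. Since $I=J$ along $C$, we
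have $\|J-I\|\le cr$ for some constant $c$. So for a unit vector $\xi$ and
$\bullet\in\{h,v\}$,
$$\kappa_\bullet(\xi,J\xi)\ \ge\ |\xi_\bullet|^2-cr|\xi_\bullet|\ \ge\ -c^2r^2 .$$
For small $\delta$, the closed form
$$\tau=-d(\chi(r)\alpha)=\chi\,\kappa_h+r^{-1}|\chi'|\,\kappa_v$$
extends smoothly to $X$ and has integral $1$ on each fiber, so it represents the class
$C$. By \eqref{e:cutoff} it satisfies $\tau(\xi,J\xi)\ge-c^2(\delta^2+\delta)$, where
neither $c$ nor the metric depends on $\delta$. Hence if $\Omega'$ is a taming form in
the class $a$, then $\Omega'+s\tau$ tames $J$ once $\delta$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cone}}\label{s:proofcone}

Choose a path $J_t$ as in (F3), and fix $0<t<1$. Taking $m=0$ in (F3) shows that
$\ell(C)\ge0$ for every $J_t$-curve $C$ that meets $V$.

\begin{lem}\label{l:positive}
Every class $b\in\cT(J_0)$ is positive on every $J_t$-curve $C$.
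\end{lem}

\begin{proof}
If $C$ avoids $V$, then it is a $J_0$-curve and the claim is clear.

Suppose $C^2\ge0$. The class $C$ is non-zero, as $[\Omega]\cdot C>0$. Since $b_2^+=1$,
a class of positive square has negative definite orthogonal complement, so no class in
$\cT(J_0)$ vanishes on $C$. This cone is convex and contains $[\Omega]$, so
$b\cdot C>0$.

Finally suppose that $C$ meets $V$ and $C^2<0$. Adjunction gives
$0\le\ell(C)\le C^2+1-g$. Hence $g=0$, $C^2=-1$ and equality holds, so $C$ is an
embedded sphere. By (F2) its class is a sum of classes of $J_0$-curves, and $b$ is
positive on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
Let $a\in\cT(J_0)$. The set of $b\in\cT(J_0)$ with $a-b\in\cT(J_t)$ is open, and it
contains $a-\eps[\Omega]$ for small $\eps>0$. Choose a rational class $b$ in this set.
Take $n$ so large and divisible that (F4) applies to $A=nb$ and that
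$A-K=n(b-K/n)$ lies in $\cT(J_0)$. By Lemma~\ref{l:positive}, both $A$ and $A-K$ are
positive on all $J_t$-curves.

When $m>\ell(C)$, the manifolds in (F3) have dimension less than $4m$, so their images
in $X^m$ have measure zero. There are countably many of them. We can therefore choose
$d=\frac12(A-K)\cdot A$ distinct points \emph{in $V$} so that each $J_t$-curve $C$
meeting $V$ contains at most $\ell(C)$ of them. Let $A=\sum m_iC_i$ be given by (F4)
for $J_t$ and these points. Then
\begin{equation}\label{e:square}
C_i^2\le A\cdot C_i\qquad\text{for all }i .
\end{equation}
Indeed, this follows from positivity of intersections if $C_i^2\ge0$, and from
$A\cdot C_i>0$ otherwise. Writing $\sum'$ for the sum over those $C_i$ that meet $V$,
we get
\begin{equation}\label{e:chain}
\begin{aligned}
2d\ \le\ \sideset{}{'}\sum 2\ell(C_i)\ &\le\ \sideset{}{'}\sum (C_i-K)\cdot C_i\\
&\le\ \sideset{}{'}\sum (A-K)\cdot C_i\ \le\ \sum m_i\,(A-K)\cdot C_i\ =\ 2d .
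\end{aligned}
\end{equation}
The four inequalities come, in order, from the choice of the points, adjunction,
\eqref{e:square}, and the positivity of $A-K$. All of them must be equalities, the
last three term by term. By the fourth, every $C_i$ meets $V$ and has $m_i=1$. By the
third, $C_i^2=A\cdot C_i>0$. By the second, $C_i$ is embedded. So
Lemma~\ref{l:inflation} applies to each $C_i$, and
\[
a=(a-b)+\tfrac1n\sum C_i\ \in\ \cT(J_t). \qedhere
\]
\end{proof}

\section{Paths of ball packings}\label{s:packings}

On $\C^2$ put $\rho=\pi|z|^2$ and $B(\lambda)=\{\rho\le\lambda\}$. A \emph{ball
packing} of size $(\lambda_1,\dots,\lambda_k)$ is a symplectic embedding of
$\coprod_i(B(\lambda_i),\wstd)$. Spaces of maps and of forms carry the $C^\infty$
topology.

The correspondence between packings and taming forms on a complex blow-up is due to
McDuff--Polterovich \cite{MP94}. Lemma~\ref{l:down} is a version of their blow-down,
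proved with the regularized maximum familiar from K\"ahler geometry. The normalization
and the radial rescaling of the balls are taken from \cite[Section 3]{Mc98}. The use
of convexity to pass from almost complex structures to isotopies of forms comes from
\cite{Mc01}, and the finite sequence of segments appears in
\cite[Section 2.2]{LN26}. For related results on balls and integrable complex
structures, see \cite{EV22}.

\subsection{Blowing up and down}\label{s:blow}

Normalize $d^c$ so that $dd^c\rho=\wstd$. Then $dd^c\log\rho$ is the pull-back of the
Fubini--Study form $\w_{FS}$ of area $1$ on $\CP^1$. For a function $F$ with $F>0$ and
$F'>0$, the form
$$\w_F=d\big(F(\rho)\,d^c\log\rho\big)=F\,dd^c\log\rho+\rho^{-1}F'\,d\rho\wedge d^c\rho$$
is K\"ahler away from the origin. It equals $dd^c\big(v(\rho)\big)$, where
$\rho v'=F$.

Let $\widetilde B(\nu)\subset\CP^1\times B(\nu)$ be the complex blow-up at the origin,
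with exceptional curve $E$. Given $0<\mu<\nu$, we can choose $F$ equal to $\mu+\rho$
near $0$ and to $\rho$ near $\nu$. Then $\w_F$ extends to a K\"ahler form on
$\widetilde B(\nu)$ that gives $E$ area $\mu$ and equals $\wstd$ near the boundary. We
call it a \emph{blow-up form of weight $\mu$}. The next lemma goes in the other
direction.

\begin{lem}\label{l:down}
Let $\Omega$ be a closed form on $\widetilde B(\eps)$ that tames the complex
structure, and let $0<\lambda<\mu=\int_E\Omega$. For every sufficiently large $R$
there is a closed form $\sigma$ on $B(\eps)$ that tames the complex structure, equals
$\Omega$ near the boundary, and equals $R\,\wstd$ on $B(\lambda/R)$.
\end{lem}

\begin{proof}
We first give $\Omega$ a potential near $E$. Write the area form induced on $E$ as
$\mu\,\w_{FS}+dd^cf$, and put
$$u(z)=\mu\log\rho+f([z])+\rho .$$
Then $dd^cu$ extends to a K\"ahler form $\Omega'$ on $\widetilde B(\eps)$, namely the
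restriction of the product form $\Omega|_E\oplus\wstd$. The forms $\Omega'$ and
$\Omega$ have the same pull-back to $E$. By the relative Poincar\'e lemma,
$\Omega'-\Omega=d\beta$ with $\beta$ vanishing at the points of $E$. So
$|\beta|=O(|z|)$ in a fixed metric on $\widetilde B(\eps)$. With
$\chi=\chi_\delta(|z|)$ we have
$$\Omega+d(\chi\beta)=(1-\chi)\,\Omega+\chi\,\Omega'+d\chi\wedge\beta .$$
The last term is $O(\delta)$ by \eqref{e:cutoff}, so this form is taming for small
$\delta$. We may thus assume that $\Omega=dd^cu$ on $B(\eps')\setminus\{0\}$ for some
$0<\eps'<\eps$.

Fix $\lambda'\in(\lambda,\mu)$. Choose $F$ on $[0,\infty)$ with $F'>0$, $F<\lambda'$,
and $F(\rho)=\rho$ for $\rho\le\lambda$, and let $\rho v'=F$. The function
$v_R=v(R\rho)$ is smooth and strictly plurisubharmonic on $\C^2$, and
$dd^cv_R=R\,\wstd$ on $B(\lambda/R)$. From any point of the sphere $\{\rho=\eta\}$ to
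any point of the sphere $\{\rho=\eps'\}$, where $\eta<\eps'$, the function $u-v_R$
increases by at least
$$(\mu-\lambda')\log(\eps'/\eta)-2\max|f| .$$
This bound does not depend on $R$. Fix $\eta$ so small that it exceeds $2$, and let
$R>\lambda/\eta$. After adding a constant to $v_R$, the difference $w=u-v_R$ is less
than $-1$ on the inner sphere and greater than $1$ on the outer one.

Let $\theta$ be a smooth convex function with $\theta(x)=\max(x,0)$ for $|x|\ge1$, so
that $0\le\theta'\le1$. On the shell $\eta\le\rho\le\eps'$ the form
$$\sigma=dd^c\big(v_R+\theta(w)\big)
=(1-\theta')\,dd^cv_R+\theta'\,dd^cu+\theta''\,dw\wedge d^cw$$
is K\"ahler. It equals $dd^cv_R$ near the inner sphere and $\Omega$ near the outer
one, and we extend it by these two forms.
\end{proof}

We also need to know that blowing up and cutting preserve \eqref{e:star}. Call a
compact $4$-dimensional submanifold $P\subset X$ a \emph{negative piece} if
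$b_1(P)=b_2^+(P)=0$ and $\partial P$ is a rational homology sphere.

\begin{lem}\label{l:star}
Condition \eqref{e:star} is preserved when one negative piece is replaced by another.
In particular it is preserved by blowing up.
\end{lem}

\begin{proof}
With real coefficients, the Mayer--Vietoris sequence gives
$H^1(X)=H^1_c(X\setminus P)$ and an orthogonal splitting
$H^2(X)=H^2_c(X\setminus P)\oplus H^2(P)$, whose second summand is negative definite.
So \eqref{e:star} depends only on the oriented manifold $X\setminus P$.
\end{proof}

\subsection{Avoiding a symplectic surface}

Let $(W,\w)$ be a closed symplectic $4$-manifold, and let $Z\subset W$ be a closed
embedded symplectic surface, possibly disconnected or empty. Let $\cS$ be the set of
closed forms $\sigma$ in the class $[\w]$ such that $\sigma$ and $\w$ tame a common
almost complex structure preserving $TZ$. We use Moser's argument in the following
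form.

\begin{lem}\label{l:moser}
There is a continuous map $\cS\to\Diff(W)$, $\sigma\mapsto\Phi_\sigma$, such that
$\Phi_\sigma^*\w=\sigma$, $\Phi_\sigma(Z)=Z$ and $\Phi_\w=\id$.
\end{lem}

\begin{proof}
Fix a metric on $W$, a tubular neighborhood of $Z$, and a cutoff function supported in
it and equal to $1$ near $Z$. Let $\beta$ be the coexact primitive of $\w-\sigma$. For
$0\le s\le1$ the form $\w_s=(1-s)\sigma+s\w$ is non-degenerate on $W$ and on $Z$.
Along $Z$, take the covector that vanishes on $TZ$ and equals $\beta$ on the
$\w_s$-orthogonal complement of $TZ$. Regard it as a fiberwise linear function on the
tubular neighborhood, and multiply by the cutoff to get a function $f_s$ on $W$. Then
$df_s-\beta$ vanishes on that complement, so the vector field $Y_s$ defined by
$\w_s(Y_s,\cdot)=df_s-\beta$ is tangent to $Z$. Its flow pulls $\w_s$ back to
$\sigma$, and we let $\Phi_\sigma$ be the time-one map. Each step is continuous in
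$\sigma$, and $Y_s=0$ when $\sigma=\w$.
\end{proof}

The next statement was asserted without proof in \cite{Mc98}, after Corollary 1.5. For
a sphere in a rational or ruled manifold it is \cite[Proposition 2.1]{BLW14}.

\begin{prop}\label{p:surface}
If $W$ satisfies \eqref{e:star}, then any two ball packings $\phi_0,\phi_1$ of
$W\setminus Z$ of the same size $(\lambda_1,\dots,\lambda_k)$ are joined by a path of
such packings.
\end{prop}

\begin{proof}
Call $(\sigma,\psi)$ a \emph{pair} if $\sigma\in\cS$ and $\psi$ is a packing of
$(W\setminus Z,\sigma)$ of the given size. Then $\Phi_\sigma\circ\psi$ is a packing of
$(W\setminus Z,\w)$. By Lemma~\ref{l:moser} it is enough to join $(\w,\phi_0)$ to
$(\w,\phi_1)$ by a path of pairs.

\smallskip\noindent\emph{Step 1: Normalization.}
After a Hamiltonian isotopy with compact support in the connected manifold
$W\setminus Z$, we may assume that $\phi_0=\phi_1$ near the centers of the balls. To
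see this, first match the centers. Each germ $G=\phi_0^{-1}\circ\phi_1$ is joined to
its linear part by the germs $G(sz)/s$, and then to the identity within
$\mathrm{Sp}(4,\R)$. Now cut off the Hamiltonians that generate these paths.

Extend $\phi_0$ and $\phi_1$ to packings of $W\setminus Z$ by slightly larger balls
$B(\nu_i)$, and fix $\mu_i$ with $\lambda_i<\mu_i<\nu_i$. Choose
$0<\eps<\min\lambda_i$ so that $\phi_0=\phi_1$ on $\coprod B(\eps)$. Let $U$ be the
common image of these closed balls, with the coordinates they provide. For $j=0,1$
choose an $\w$-compatible $J_j$ that preserves $TZ$ and makes $\phi_j$ holomorphic on
$\coprod B(\nu_i)$, with $J_0=J_1$ at the points of $Z$. Then $J_0=J_1$ outside the
open set $V=W\setminus(U\cup Z)$.

\smallskip\noindent\emph{Step 2: A sequence of taming forms.}
Let $p:X\to W$ be the complex blow-up at the $k$ centers, with exceptional curves
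$E_i$. It satisfies \eqref{e:star} by Lemma~\ref{l:star}. We identify almost complex
structures on $W$ that are standard on $U$ with their lifts to $X$. Replacing $\w$ on
each $\phi_j(B(\nu_i))$ by a blow-up form of weight $\mu_i$ shows that
$$a=p^*[\w]-\sum\mu_iE_i\ \in\ \cT(J_j)\qquad\text{for } j=0,1 .$$
Replacing $\w$ on $U$ by blow-up forms of weight $\eps/2$ gives a symplectic form
$\Omega$ on $X$ that is compatible with both $J_0$ and $J_1$.

Theorem~\ref{t:cone} now gives a path $J_t$, constant outside $V$, with
$a\in\cT(J_t)$ for all $t\in[0,1]$. On $W$, each $J_t$ is $\w$-compatible, preserves
$TZ$ and is standard on $U$. Taming is an open condition, so there are
$0=t_0<\dots<t_N=1$ and closed forms $\Omega_1,\dots,\Omega_N$ in the class $a$ such
that $\Omega_l$ tames $J_t$ for $t_{l-1}\le t\le t_l$.

Apply Lemma~\ref{l:down} to each $\Omega_l$ over each ball of $U$, with one large
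value $R>\max\lambda_i/\eps$. We obtain closed forms $\sigma_1,\dots,\sigma_N$ on $W$
such that $\sigma_l$ tames $J_{t_{l-1}}$ and $J_{t_l}$. Their classes agree with
$[\w]$ on $W\setminus U$, and hence on $W$, so $\sigma_l\in\cS$. The map
$$\psi(z)=\phi_0\big(z/\sqrt R\big)=\phi_1\big(z/\sqrt R\big),
\qquad z\in\textstyle\coprod B(\lambda_i),$$
satisfies $\psi^*\sigma_l=\wstd$ for every $l$.

\smallskip\noindent\emph{Step 3: The path of pairs.}
On $B(\nu_i)$ take a vector field $\frac12\zeta(\rho)z$, where $\zeta=1$ on
$[0,\lambda_i]$ and $\zeta=0$ near $\nu_i$. Its flow is a dilation near the origin. It
preserves $d^c\log\rho$ and sends $\rho$ to a function $F(\rho)$ with $F'>0$, so it
pulls $\wstd$ back to the K\"ahler form $\w_F$. Transport these flows by $\phi_j$, and
extend by the identity, to get a flow $h_{j,s}$ on $W$ supported away from $Z$. Then
$h_{j,s}^*\w$ tames $J_j$, and
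$$\big(h_{j,s}^*\w,\ h_{j,s}^{-1}\circ\phi_j\big),\qquad 0\le s\le\log R,$$
is a path of pairs starting at $(\w,\phi_j)$. On $\coprod B(\lambda_i)$ we have
$h_{j,s}^{-1}\circ\phi_j(z)=\phi_j(e^{-s/2}z)$, so the final packing is $\psi$. Call
the final form $\sigma_0$ if $j=0$, and $\sigma_{N+1}$ if $j=1$.

For $0\le l\le N$, the forms $\sigma_l$ and $\sigma_{l+1}$ lie in the class $[\w]$,
tame $J_{t_l}$, and pull back to $\wstd$ under $\psi$. These three conditions are
convex, so the segment from $(\sigma_l,\psi)$ to $(\sigma_{l+1},\psi)$ consists of
pairs. These segments complete the path from $(\w,\phi_0)$ to $(\w,\phi_1)$.
\end{proof}

\subsection{Avoiding a spherical Lagrangian}

It remains to exchange $L$ for a symplectic sphere, following the idea of
\cite{BLW14}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The manifold $M$ satisfies \eqref{e:star}. Indeed $b_2^+(M)=1$, and if $b_1(M)>0$ then
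$M$ is ruled over a surface of positive genus, so the fiber class is a non-zero
product of two classes of degree one.

Let $\phi_0,\phi_1$ be packings of $M\setminus L$ of the same size. Give $L$ a round
metric, and choose a Weinstein neighborhood $\cN$ of $L$ that is a closed cotangent
disc bundle and is disjoint from both packings. The geodesic flow defines a free circle
action on $\partial\cN$, whose orbits are the characteristics. Remove the interior of
$\cN$ and collapse these orbits. This symplectic cut \cite{Le95} is a closed symplectic
manifold $W$ containing a symplectic sphere $Z=\partial\cN/S^1$, and $W\setminus Z$ is
symplectomorphic to $M\setminus\cN$. The square of $Z$ is $-2$ if $L=S^2$ and $-4$ if
$L=\RP^2$; see \cite{Au07}.

In particular $\partial\cN$ is a rational homology sphere, and a tubular neighborhood
of $Z$ is a negative piece. So is $\cN$, since a Lagrangian sphere has square $-2$ and
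$\RP^2$ is rationally acyclic. By Lemma~\ref{l:star}, $W$ satisfies \eqref{e:star}.
Proposition~\ref{p:surface} now joins $\phi_0$ to $\phi_1$ through packings of
$W\setminus Z\cong M\setminus\cN\subset M\setminus L$.
\end{proof}

\begin{remark}
The same proof applies to any closed symplectic $4$-manifold satisfying
\eqref{e:star}, with $L$ replaced by a finite disjoint union of Lagrangian spheres,
Lagrangian projective planes and closed symplectic surfaces.
\end{remark}

\end{document}
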